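\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\Inc}{\operatorname{inc}}
\newcommand{\Crm}{C_{\mathrm{RM}}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\Cst}{C_{\mathrm{ST}}}
\newcommand{\blin}{\beta_{\mathrm{lin}}}

\begin{document}
\title{Network Coding for Sum All-Reduce over Nonuniform Rings and General Networks}
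\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In sum All-Reduce, every node of a network must learn the sum of the vectors held by all nodes. Reduce--multicast is known to attain the optimal rate on a directed ring with equal link capacities. We determine the capacity of every ring, with arbitrary link capacities in both directions and with nonlinear codes allowed. Reduce--multicast attains it, and at higher rates the success probability decays exponentially. For a directed $N$-node ring with link capacities $c_i$, the capacity is the minimum of $\sum_i c_i/(2(N-1))$ and of $\sum_{i\in\mathcal M}c_i/(2|\mathcal M|-1)$ over all nonempty matchings $\mathcal M$. We then show that reduce--multicast is not optimal on general networks, which answers a question of Chen, Tu, and Yang and of Zhou and Sun. Linear coding is strictly better on a seven-node network, and a family of networks has gain at least $\sqrt2-o(1)$; the gain is always less than $2$. Finally, we reduce index coding to All-Reduce and deduce that, over every finite field, linear codes fail to attain the capacity of some network.
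\end{abstract}

\section{Introduction}
Training a large model on many processors requires the repeated addition of gradient vectors that are stored at different nodes. The collective operation that performs this task is \emph{sum All-Reduce}. Each of $N$ nodes starts with $K$ field symbols, and all nodes must end with the componentwise sum. A code that does so in $T$ time units has rate $K/T$. The standard method is \emph{reduce--multicast}: each coordinate is accumulated at a root along one tree and returned to the other nodes along a second tree. Ring All-Reduce~\cite{py} is the best-known example.

Chen, Tu, and Yang~\cite{cty} asked whether coding across coordinates can do better. On the directed ring with $N\ge3$ nodes and unit-capacity links, they proved that the least completion time of a linear code is
\begin{equation}\label{eq:cty}
T=\max\left\{K+N-2,\ \left\lceil\frac{2(N-1)}{N}K\right\rceil\right\}.
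\end{equation}
Hence linear coding does not improve on the reduce--multicast rate $N/(2(N-1))$ of this ring. They left open whether it gives a strict rate gain on some other topology.

Two other recent papers treat arbitrary codes. Zhou and Sun~\cite{zs} bounded the capacity of a general network from above by its minimum cut, and from below by the best fractional packing of reduce--multicast schemes. They posed the improvement of each bound as an open problem. Sun~\cite{sun} determined the total communication needed for secure All-Reduce. In the case without colluding parties, \cite[Theorem~2]{sun} says that every code sends at least $2(N-1)K$ symbols in total. This already extends the second term of \eqref{eq:cty} to nonlinear codes, and it also applies after groups of nodes have been merged. For schedules that do not code across coordinates, Ballan and Cohen~\cite{bc} showed that trees are optimal when each link has the same capacity in both directions.

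These bounds do not determine the capacity of a ring with unequal links. On the directed four-node ring with capacities $1,2,1,2$, the cut-set bound and all merged versions of Sun's bound permit rate $1$, while reduce--multicast attains only $2/3$. We close this gap for all rings. The natural next statement is that reduce--multicast is optimal on every network, and we show that it is false. Our contributions are as follows.
\begin{itemize}
\item We prove a converse for arbitrary codes on arbitrary networks (Theorem~\ref{thm:st}). It extracts from a code a single fractional spanning tree that is constrained by all cuts at once. It implies the earlier rate bounds and is an exponential strong converse.
\item We determine the capacity of every ring with arbitrary capacities in both directions, and show that reduce--multicast attains it (Theorem~\ref{thm:ring}). For directed rings we obtain a closed formula (Corollary~\ref{cor:directed}), of which the rate in~\cite{cty} is the unit-capacity case.
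\item We show that linear coding can beat reduce--multicast over every field. The gain is at least $6/5$ on a seven-node network (Example~\ref{ex:seven}) and at least $\sqrt2-o(1)$ on a family of networks (Theorem~\ref{thm:gain}). This answers the question in~\cite{cty} and the question on the lower bound in~\cite{zs}.
\item We embed every unicast index-coding instance in an All-Reduce problem (Theorem~\ref{thm:index}). As a consequence, nonlinear codes can have a strictly higher rate than linear codes (Corollary~\ref{cor:nonlinear}).
\end{itemize}

Section~\ref{sec:model} gives the model and the seven-node example. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:ring} applies it to rings. Sections~\ref{sec:linear} and~\ref{sec:nonlinear} treat the gains from linear and nonlinear coding. Section~\ref{sec:conclusion} states what remains open.

\section{The All-Reduce Problem}\label{sec:model}
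A \emph{network} is a directed graph $G=(\cV,\cE)$ with $N\ge2$ nodes and a nonnegative integer capacity $c_e$ on each edge. We assume that the edges of positive capacity form a strongly connected graph on $\cV$. Unless stated otherwise, $\F$ is a finite field with $q$ elements, and entropies are in base $q$.

Node $v$ holds $\mathbf x_v\in\F^K$ and must output $\mathbf z=\sum_u\mathbf x_u$. In each time unit $t=0,\ldots,T-1$ of a \emph{$(K,T)$ code}, edge $e$ carries $c_e$ symbols. They may be any function of the input of its tail and of the symbols that the tail received in earlier time units. Each output is a function of the node's input and all its received symbols. The code is \emph{linear} if all these functions are $\F$-linear. Its \emph{success probability} is the fraction of inputs on which all outputs are correct, and it is \emph{feasible} if this fraction is $1$. Let $C$ and $\Clin$ be the suprema of $K/T$ over feasible codes and feasible linear codes, respectively. We call $C$ the \emph{capacity} of the network.

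A \emph{tree pair} consists of a spanning tree directed toward some root and a spanning tree directed away from the same root. Its load on an edge is the number of the two trees that contain the edge. As in~\cite{zs}, the \emph{reduce--multicast rate} $\Crm$ is the largest total weight of a nonnegative combination of tree pairs whose load on every edge $e$ is at most $c_e$.

For $\cU\subseteq\cV$, let $\In(\cU)$, $\Out(\cU)$, and $\Inc(\cU)$ be the sets of edges that enter $\cU$, leave $\cU$, and have at least one end in $\cU$. For a partition $\cP$ of $\cV$, let $\partial\cP$ be the set of edges between different parts. For a vector $a$ and a set $\cF$ of indices, write $a(\cF)=\sum_{e\in\cF}a_e$.

\subsection{Pipelining and Tree Packing}
We use two standard tools for achievability. The first allows us to ignore delays.

\begin{lemma}[Pipelining]\label{lem:pipe}
Let $k,\tau$ be positive integers. Suppose that, for every $M$, All-Reduce on $M$ blocks of $k$ coordinates can be performed in $M+1$ successive rounds, where a round is a finite sequence of transmissions placing at most $\tau c_e$ symbols on each edge $e$. Then $C\ge k/\tau$. If all operations are linear, then $\Clin\ge k/\tau$.
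\end{lemma}
\begin{proof}
Fix $M$ and number the transmissions of the whole procedure in order. Divide time into frames of $(M+1)\tau$ time units. Run many copies of the procedure on disjoint coordinates, making transmission $d$ of copy $j$ in frame $j+d$. Each transmission depends only on earlier frames. Each number $d$ occurs at most once in a frame, so the capacities are respected. As the number of copies grows, the rate tends to $Mk/((M+1)\tau)$. Now let $M\to\infty$.
\end{proof}

Applying the lemma to a rational optimal packing of tree pairs gives $\Crm\le\Clin\le C$.

\begin{lemma}[Tree packing]\label{lem:pack}
Let $a,a'\in\mathbb Q_{\ge0}^{\cE}$ and $\lambda\in\mathbb Q_{\ge0}^{\cV}$, with $a+a'\le c$ and $\lambda(\cV)=R$. If
\[
a(\Out(\cU))\ge R-\lambda(\cU),\qquad a'(\In(\cU))\ge R-\lambda(\cU)
\]
for every nonempty $\cU\subseteq\cV$, then $\Crm\ge R$.
\end{lemma}
\begin{proof}
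Scale all quantities to integers. Take $a'_e$ copies of each edge $e$, and add a new node with $\lambda_v$ edges to each $v$. Every nonempty subset of $\cV$ is entered by at least $R$ edges. By Edmonds' branching theorem~\cite{ed73}, this condition yields $R$ edge-disjoint spanning trees directed away from the new node. Each uses exactly one of the $R$ new edges. Thus $a'$ supports $R$ outward trees of $G$, of which $\lambda_v$ have root $v$. Reversing directions shows that $a$ supports $R$ inward trees with the same roots. Pair the trees by their roots.
\end{proof}

Let $\kappa$ be the minimum of $c(\In(\cU))$ over nonempty proper subsets $\cU$. The cut-set bound~\cite[Theorem~1]{zs} states that $C\le\kappa$. Lemma~\ref{lem:pack} applies with $a=a'=c/2$, $R=N\kappa/(2(N-1))$, and $\lambda_v=R/N$. Therefore, on every network,
\begin{equation}\label{eq:chain}
\Crm\le\Clin\le C\le\kappa\le\frac{2(N-1)}{N}\,\Crm .
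\end{equation}

\subsection{A Network on Which Coding Helps}
The following example lets the reduction of one block share an edge with the multicast of the preceding block, in the manner of the butterfly network~\cite{acly}.

\begin{example}[Seven nodes]\label{ex:seven}
The nodes are $p,s,b,b',w,r,r'$. The edges of capacity $1$ are
\[
p\to s,\qquad b\to b',\qquad s\to w,\qquad r\to r'.
\]
The edges of capacity $2$ are $s\to b$, $b'\to s$, $b'\to r$, $r'\to b$, $r'\to r$, the edges from $s,b,b',w$ to $p$, and the edges from $w$ to $s,b,b'$. We claim that $\Clin=1$ and $\Crm\le5/6$.

Use blocks of one coordinate. At the start of a round, $r$ knows the sum $\xi$ of the preceding block; in the first round $\xi=0$. It sends $\xi$ through $r'$ to $b$, and $r'$ sends its current input to $r$. Nodes $s,b,b',w$ send their current inputs to $p$. Node $p$ adds these to its own and sends the result $\sigma$ through $s$ to $b$. Node $b$ sends $\sigma+\xi$ to $b'$, which forwards it to $r$ and $s$. Node $r$ subtracts $\xi$ and can now form the sum of the current block. Node $s$ subtracts $\sigma$ and sends $\xi$ to $w$, which forwards it to $p,b,b'$. One additional round, with zero inputs, delivers the last sum. Lemma~\ref{lem:pipe} gives $\Clin\ge1$, and $\kappa=1$.

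To bound $\Crm$, assign price $2$ to $r\to r'$, price $1$ to the other three unit-capacity edges, and price $0$ to all remaining edges. The total price of the available capacity is $5$, so it suffices to show that each tree pair costs at least $6$. The union of the two trees is strongly connected and hence contains $p\to s$, $s\to w$, and $r\to r'$. If the root is neither $r$ nor $r'$, both trees contain $r\to r'$, and the cost is at least $6$. Otherwise, the inward tree contains $p\to s$ and an edge leaving $\{p,s,b\}$, while the outward tree contains $s\to w$ and an edge entering $\{s,b',w\}$. These four uses cost $1$ each, and $r\to r'$ adds $2$.
\end{example}

\section{A Bound on the Rate of Arbitrary Codes}\label{sec:converse}
Let $\mathsf{ST}\subseteq\mathbb R^{\cE}$ be the convex hull of the indicator vectors of those edge sets that are spanning trees when directions are ignored. Two opposite edges count here as parallel edges.

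\begin{definition}[Spanning-tree bound]
Let $\Cst$ be the largest $R\ge0$ for which there is a vector $a\in R\cdot\mathsf{ST}$ with $a\le c$ and
\begin{equation}\label{eq:st}
a(\Inc(\cU))\le(|\cU|-1)R+c(\In(\cU))\qquad\text{for all nonempty }\cU\subseteq\cV.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:st}
On every network, the success probability of a $(K,T)$ code is at most
\begin{equation}\label{eq:strong}
q^{-(K-\Cst T)/(2+2N\Cst)} .
\end{equation}
In particular, $C\le\Cst$.
\end{theorem}

\begin{remark}\label{rem:earlier}
A spanning tree has at least $|\cU|$ edges incident with a proper subset $\cU$, so \eqref{eq:st} implies $\Cst\le\kappa$. Next, sum \eqref{eq:st} over the parts of a partition $\cP$. The left side becomes $a(\cE)+a(\partial\cP)\ge(N+|\cP|-2)R$, whence
\begin{equation}\label{eq:partition}
2(|\cP|-1)\,\Cst\le c(\partial\cP).
\end{equation}
The resulting bound on $C$ is Sun's bound~\cite{sun} for the network in which each part is merged into one node.
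\end{remark}

\subsection{Two Entropy Inequalities}
Fix a code with success probability $q^{-\delta}>0$. Let the input $\mathbf x=(\mathbf x_v)_{v\in\cV}$ be uniform on the set of inputs on which the code succeeds. Then $H(\mathbf x)=NK-\delta$. Consequently, the image of $\mathbf x$ under a linear map onto $\F^{jK}$ has entropy at least $jK-\delta$. For $\cF\subseteq\cE$, let $Y_{\cF}$ consist of all symbols sent on $\cF$, and put
\[
h(\cF)=H(Y_{\cF}\mid\mathbf z).
\]
This is a polymatroid rank function: it is monotone and submodular, and $h(\emptyset)=0$.

\begin{lemma}\label{lem:entropy}
For every nonempty $\cU\subseteq\cV$ and every partition $\cP$ of $\cV$,
\begin{align}
h(\Inc(\cU))&\le(|\cU|-1)K+T\,c(\In(\cU))+\delta,\label{eq:upper}\\
h(\partial\cP)&\ge(|\cP|-1)(K-2\delta).\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
By induction on time, $\mathbf x_{\cU}$ and $Y_{\In(\cU)}$ determine everything sent or received in $\cU$. They therefore also determine $\mathbf z$. Hence $H(Y_{\Inc(\cU)},\mathbf z)\le|\cU|K+Tc(\In(\cU))$. Subtracting $H(\mathbf z)\ge K-\delta$ proves \eqref{eq:upper}.

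Now let $\cU$ be a nonempty proper subset with complement $\bar\cU$, and let $\Pi$ list in time order the symbols exchanged between $\cU$ and $\bar\cU$. Each entry of $\Pi$ is a function of the earlier entries and $\mathbf x_{\cU}$, or of the earlier entries and $\mathbf x_{\bar\cU}$. By the chain rule, adding such an entry to the conditioning cannot increase the conditional mutual information between $\mathbf x_{\cU}$ and $\mathbf x_{\bar\cU}$. Thus
\[
I(\mathbf x_{\cU};\mathbf x_{\bar\cU}\mid\Pi)\le I(\mathbf x_{\cU};\mathbf x_{\bar\cU})\le NK-H(\mathbf x)=\delta .
\]
The partial sum $\mathbf z_{\cU}=\sum_{v\in\cU}\mathbf x_v$ is a function of $\mathbf x_{\cU}$. It is also a function of $(\mathbf x_{\bar\cU},\Pi)$, because the nodes of $\bar\cU$ output $\mathbf z$. It follows that
\begin{equation}\label{eq:recover}
H(\mathbf z_{\cU}\mid\Pi)\le\delta .
\end{equation}
If $\cP$ has parts $\cU_1,\ldots,\cU_k$ with $k\ge2$, then \eqref{eq:recover} gives
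\[
H(Y_{\partial\cP},\mathbf z)\ge H(\mathbf z_{\cU_1},\ldots,\mathbf z_{\cU_{k-1}},\mathbf z)-(k-1)\delta\ge kK-k\delta .
\]
Subtract $H(\mathbf z)\le K$ and use $k\le2(k-1)$ to obtain \eqref{eq:lower}. The case $k=1$ is trivial.
\end{proof}

For $\delta=0$, \eqref{eq:recover} is a known recoverability property from private summation; see~\cite{ck} and~\cite[Lemma~1]{sun}. The new step is to satisfy all the inequalities \eqref{eq:upper} with one fractional spanning tree.

\subsection{Proof of Theorem~\ref{thm:st}}
We use two results of Edmonds~\cite{ed70}; see also~\cite{schrijver}. First, for polymatroid rank functions $f_1,f_2$ on $\cE$,
\begin{equation}\label{eq:intersection}
\max\bigl\{a(\cE):a\ge0,\ a(\cF)\le\min\{f_1(\cF),f_2(\cF)\}\ \ \forall\cF\subseteq\cE\bigr\}
=\min_{\cF\subseteq\cE}\bigl(f_1(\cF)+f_2(\cE\setminus\cF)\bigr).
\end{equation}
Second, let $\rho(\cF)$ be $N$ minus the number of components of $(\cV,\cF)$, with directions ignored. Then $\rho$ is a polymatroid rank function, and $\mathsf{ST}$ consists of the vectors $a\ge0$ with $a(\cE)=N-1$ and $a(\cF)\le\rho(\cF)$ for all $\cF$.

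Set $K'=K-2\delta$ and $T'=T+2N\delta$. The bound \eqref{eq:strong} is equivalent to $K'\le\Cst T'$, so we may assume that $K'>0$. Given $\cF\subseteq\cE$, let $\cP$ be the partition into components of $(\cV,\cE\setminus\cF)$. Then $\partial\cP\subseteq\cF$, and \eqref{eq:lower} yields
\[
h(\cF)+K'\rho(\cE\setminus\cF)\ge(|\cP|-1)K'+(N-|\cP|)K'=(N-1)K'.
\]
By \eqref{eq:intersection} with $f_1=h$ and $f_2=K'\rho$, there is a vector $\tilde a\in K'\cdot\mathsf{ST}$ with $\tilde a(\cF)\le h(\cF)$ for all $\cF$. In particular, $\tilde a_e\le Tc_e\le T'c_e$. For a nonempty proper subset $\cU$ we have $c(\In(\cU))\ge1$, so \eqref{eq:upper} gives
\[
\tilde a(\Inc(\cU))\le(|\cU|-1)K'+Tc(\In(\cU))+(2|\cU|-1)\delta
\le(|\cU|-1)K'+T'c(\In(\cU)).
\]
For $\cU=\cV$ the first and last expressions are equal. Thus $a=\tilde a/T'$ and $R=K'/T'$ satisfy all the conditions defining $\Cst$. This completes the proof.

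\begin{remark}
Theorem~\ref{thm:st} also covers randomized codes, since the random choices can be fixed without lowering the success probability. For a feasible linear code over an infinite field, replace the entropy of a set of symbols by their rank as linear forms in the inputs, and set $\delta=0$. The proof then uses only monotonicity and submodularity, and it gives $\Clin\le\Cst$ over every field.
\end{remark}

\section{The Capacity of Ring Networks}\label{sec:ring}
\subsection{Rings with Arbitrary Capacities in Both Directions}
Let $N\ge3$, and take indices modulo $N$. \emph{Link} $i$ consists of the edge $i\to i+1$, of capacity $c_i^+$, and the edge $i+1\to i$, of capacity $c_i^-$. Zero capacities are allowed, so this class contains the directed rings and all three-node networks. For a vector $g$ indexed by the links, write $g[i,j]=g_i+g_{i+1}+\cdots+g_j$, where the sum runs forward around the ring and has between $1$ and $N$ terms.

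\begin{theorem}\label{thm:ring}
On every ring, $C=\Clin=\Crm=\Cst$. The common value is the largest $R$ for which there are $g_0,\ldots,g_{N-1}\ge0$ with sum $R$ such that
\begin{align}
R-g_i&\le c_i^++c_i^-&&\text{for all }i,\label{eq:ring1}\\
2R-g[i,j]&\le c_i^++c_j^-&&\text{for all }i\ne j.\label{eq:ring2}
\end{align}
At every fixed rate above this value, the success probability decays exponentially in $T$.
\end{theorem}
\begin{proof}
Let $R^*$ be the value of this linear program. By \eqref{eq:chain} and Theorem~\ref{thm:st}, it suffices to prove $\Cst\le R^*\le\Crm$.

\emph{Converse.} Let $(R,a)$ satisfy the conditions defining $\Cst$, and put $g_i=R-a_i^+-a_i^-$. A spanning tree uses at most one edge of each link and has $N-1$ edges. Hence $g\ge0$ and $\sum_ig_i=R$. The inequality $a\le c$ gives \eqref{eq:ring1}. For $i\ne j$, the interval $\cU=\{i+1,\ldots,j\}$ satisfies
\begin{equation}\label{eq:interval}
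a(\Inc(\cU))=(|\cU|+1)R-g[i,j],\qquad c(\In(\cU))=c_i^++c_j^- .
\end{equation}
For this set, \eqref{eq:st} is exactly \eqref{eq:ring2}. Thus $\Cst\le R^*$.

\emph{Achievability.} Let $(R,g)$ be a rational optimal solution. We divide the weight $R-g_i$ between the two edges of link $i$ so that no node has outgoing weight above $R$. Define
\[
m_j=\min\{c_j^-,R-g_j\},\qquad
a_i^-=\min_j\bigl(m_j+g[i,j]\bigr)-g_i,\qquad
a_i^+=R-g_i-a_i^- .
\]
Clearly $a_i^-\ge0$. Taking $j=i$ gives $a_i^-\le m_i$, so $a_i^-\le c_i^-$ and $a_i^+\ge0$. For every $j$ we have $m_j+g[i,j]\ge R-c_i^+$. This is immediate if $m_j=R-g_j$, and it follows from \eqref{eq:ring1} or \eqref{eq:ring2} if $m_j=c_j^-$. Hence $a_i^+\le c_i^+$, and $0\le a\le c$.

Next, $a_{i-1}^-\le m_j+g[i,j]$ for every $j$. For $j\ne i-1$ this follows from $g[i-1,j]-g_{i-1}=g[i,j]$, and for $j=i-1$ it follows from $a_{i-1}^-\le m_{i-1}$. Minimizing over $j$ gives $a_{i-1}^-\le a_i^-+g_i=R-a_i^+$. Therefore
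\[
\lambda_i=R-a_i^+-a_{i-1}^-=R-a(\Out(\{i\}))
\]
is nonnegative, and $\lambda(\cV)=NR-(N-1)R=R$.

We check the conditions of Lemma~\ref{lem:pack} with $a'=c-a$. They are trivial for $\cU=\cV$, so let $\cU$ be nonempty and proper. The edges with tail in $\cU$ have total $a$-weight $|\cU|R-\lambda(\cU)$. At most $|\cU|-1$ links lie inside $\cU$, and each has weight at most $R$. Hence $a(\Out(\cU))\ge R-\lambda(\cU)$. By \eqref{eq:ring2} and \eqref{eq:interval}, inequality \eqref{eq:st} holds for each maximal interval of $\cU$. Adding these inequalities shows that it holds for $\cU$. Consequently,
\[
a'(\In(\cU))=c(\In(\cU))-a(\Inc(\cU))+|\cU|R-\lambda(\cU)\ge R-\lambda(\cU).
\]
Lemma~\ref{lem:pack} now gives $\Crm\ge R^*$.
\end{proof}

\subsection{Directed Rings}
A \emph{matching} is a set of links no two of which share a node.

\begin{corollary}\label{cor:directed}
The directed ring with $N\ge3$ nodes and link capacities $c_0,\ldots,c_{N-1}$ has capacity
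\begin{equation}\label{eq:directed}
C=\min\left\{\frac{\sum_ic_i}{2(N-1)},\ \min_{\mathcal M}\frac{\sum_{i\in\mathcal M}c_i}{2|\mathcal M|-1}\right\},
\end{equation}
where $\mathcal M$ ranges over the nonempty matchings.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:ring}, we only need to evaluate $\Crm$. There is one tree pair with root $v$. It uses links $v-1$ and $v$ once and all other links twice. Thus $R\le\Crm$ if and only if some $\lambda\ge0$ with $\lambda(\cV)=R$ satisfies
\[
\lambda_i+\lambda_{i+1}\ge2R-c_i\qquad\text{for all }i.
\]
We may relax $\lambda(\cV)=R$ to $\lambda(\cV)\le R$. By linear programming duality, such a vector exists if and only if $\sum_iy_i(2R-c_i)\le R$ whenever $y\ge0$ and $y_{i-1}+y_i\le1$ for all $i$. These constraints define the fractional matching polytope of a cycle. It is the convex hull of the indicator vectors of matchings and the vector $(\frac12,\ldots,\frac12)$; see~\cite{schrijver}. Substituting these vectors gives \eqref{eq:directed}.
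\end{proof}

For capacities $1,2,1,2$, the two unit links form a matching, and \eqref{eq:directed} gives $C=2/3$. The cut-set bound and the partition bounds \eqref{eq:partition} give only $C\le1$. For unit capacities, \eqref{eq:directed} equals $N/(2(N-1))$, in agreement with~\cite{cty,sun}.

\section{Rate Gain through Joint Linear Coding}\label{sec:linear}
In Example~\ref{ex:seven}, the reduction and the multicast share one edge. A larger gain results when their individual symbols cross in a grid.

\begin{theorem}\label{thm:gain}
For every $\epsilon>0$ there is a network on which $\Clin\ge(\sqrt2-\epsilon)\,\Crm$ over every field.
\end{theorem}

\begin{construction}[Triangular grid network]\label{con:grid}
Fix integers $1\le n\le m\le2n$ and $k\ge2$. Write $(x)^+=\max\{x,0\}$. A \emph{module} has the nodes $(i,j)$ with $0\le j\le i\le m$ and two kinds of edges.
\begin{enumerate}
\item \textbf{Narrow edges.} For $1\le j\le i\le m$, the edge $e_{i,j}$ goes from $(i-1,j-1)$ to $(i,j)$. Its capacity is $1$ if $j<i$, and $(n-i+1)^++(i-m+n)^+$ if $j=i$.
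\item \textbf{Wide edges.} An edge of capacity $4n$ goes from $(i,j)$ to every other node $(i',j')$ with $i'\le i$ and $j'\le j$.
\end{enumerate}
The network consists of $k$ modules whose nodes $(m,0)$ are identified. We call this common node the \emph{hub}.
\end{construction}

The narrow edges of one module have total capacity
\[
\Lambda=\binom m2+n(n+1).
\]

\begin{lemma}\label{lem:gridcode}
The network of Construction~\ref{con:grid} satisfies $\Clin\ge n$ over every field.
\end{lemma}
\begin{proof}
Use blocks of $n$ coordinates. At the start of a round, the hub knows the sum of the preceding block, which we write as $\xi=(\xi_{m-n+1},\ldots,\xi_m)$. In the first round $\xi=0$. Each module proceeds as follows.

The hub sends $\xi$ to all nodes $(i,0)$. Node $(0,0)$ collects the current blocks of all nodes of the module other than the hub, and forms their sum $\sigma=(\sigma_1,\ldots,\sigma_n)$. Set $\xi_i=0$ and $\sigma_j=0$ for all other indices, and define
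\[
y_{i,j}=\xi_i+\sigma_j .
\]
The narrow edges are then used in lexicographic order of $(i,j)$. The head of each narrow edge immediately repeats what it receives on all its outgoing wide edges. For $j<i$, edge $e_{i,j}$ carries $y_{i,j}$. Edge $e_{i,i}$ carries the entries of $\sigma$ with index at least $i$ and the entries of $\xi$ with index at most $i$. These exactly fill its capacity, and they determine $\sigma_i$ and $y_{i,i}$.

We verify that each tail can compute what it must send. For $j<i$, node $(i-1,j-1)$ uses the identity
\[
y_{i,j}=y_{i-1,j}+y_{i,j-1}-y_{i-1,j-1}.
\]
It has heard the first term from $(i-1,j)$. If $j\ge2$, it has heard the second from $(i,j-1)$ and received the third on its own narrow edge. If $j=1$, the last two terms are $\xi_i$ and $\xi_{i-1}$, which it knows. The tail of $e_{1,1}$ knows both $\sigma$ and $\xi$. For $i\ge2$, the tail of $e_{i,i}$ has received the contents of $e_{i-1,i-1}$. The only further symbol it needs is $\xi_i=y_{i,i-1}-\sigma_{i-1}$, and it has heard $y_{i,i-1}$ from $(i,i-1)$.

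Node $(m,m)$ receives all of $\xi$ and repeats it to the whole module. The hub learns $y_{m,1},\ldots,y_{m,n}$ and subtracts $\xi_m$ to obtain $\sigma$. It adds the vectors $\sigma$ of all modules to its own block and so obtains the current sum. A wide edge carries at most one input block, one copy of $\xi$, and the contents of one narrow edge, hence at most $4n$ symbols. Lemma~\ref{lem:pipe} applies with $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Consider a tree pair in Construction~\ref{con:grid}. In at least $k-1$ modules, no node other than the hub is its root. Within each such module, the inward tree contains a path from $(0,0)$ to $(m,0)$, and the outward tree contains a path from $(m,0)$ to $(m,m)$. Only narrow edges increase a coordinate, and they increase it by $1$. Each of the two paths therefore uses at least $m$ narrow edges. Comparing the total load with the total narrow capacity gives $2m(k-1)\Crm\le k\Lambda$. By Lemma~\ref{lem:gridcode},
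\[
\frac{\Clin}{\Crm}\ge\frac{k-1}{k}\cdot\frac{2mn}{\binom m2+n(n+1)} .
\]
For $m=\lfloor\sqrt2\,n\rfloor$, the right side tends to $\sqrt2$ as $k,n\to\infty$.
\end{proof}

\section{Rate Gain through Nonlinear Coding}\label{sec:nonlinear}
A (unicast) \emph{index-coding instance}~\cite{bbjk} has $n$ messages and $n$ receivers. Receiver $i$ wants message $i$ and knows the messages in a set $J_i\subseteq\{1,\ldots,n\}\setminus\{i\}$. An \emph{index code} is a map $\phi:(\F^m)^n\to\F^{m'}$ such that $\phi(\alpha)$ and $\alpha_{J_i}$ determine $\alpha_i$ for every $i$. Let $\beta$ be the infimum of $m'/m$ over all index codes, and let $\blin$ be the infimum over linear ones. For a linear $\phi$, the decoders can be taken linear.

In Example~\ref{ex:seven}, node $s$ must know $\sigma$ in order to remove it from $\sigma+\xi$. We take $n$ parallel copies of this step and make $\sigma$ available only through an index-coding instance. Forcing a receiver to decode its interference is an idea from the reductions to two-unicast networks in~\cite{katw,fc}. Here we must also control feedback, because every node contributes an input and learns the sum.

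\begin{construction}[Index-coding network]\label{con:index}
Fix an instance and an integer $1\le\ell\le n$. The nodes are $r,r'$ and the \emph{inner nodes} $p,w,u,u'$ and $s_i,d_i,b_i,b_i'$ for $1\le i\le n$.
\begin{enumerate}
\item \textbf{Narrow edges.} The edges $p\to s_i$, $b_i\to b_i'$, and $d_i\to w$ have capacity $1$. The edge $u\to u'$ has capacity $\ell$, and $r\to r'$ has capacity $n$.
\item \textbf{Wide edges.} The following edges have capacity $2n$:
\begin{gather*}
s_i\to b_i,\quad s_i\to u,\quad u'\to d_i,\quad s_j\to d_i\ \ (j\in J_i),\\
b_i'\to d_i,\quad b_i'\to r,\quad r'\to b_i,\quad r'\to r.
\end{gather*}
There is also an edge of capacity $2n$ to $p$ from every other inner node, and from $w$ to every other inner node.
\end{enumerate}
\end{construction}

Since $r\to r'$ is the only edge leaving $r$, this network has $C\le n$.

\begin{theorem}\label{thm:index}
In Construction~\ref{con:index}, $C=n$ if and only if $\beta\le\ell$, and $\Clin=n$ if and only if $\blin\le\ell$.
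\end{theorem}
\begin{proof}[Proof of sufficiency]
Take an index code with parameters $m,m'$. By repeating it, we may assume that $\ell$ divides $m'$. Use blocks of $nm$ coordinates, each split into $n$ pieces of length $m$.

In each round, $r$ sends the preceding sum $\xi$ to $r'$. Node $r'$ sends the piece $\xi_i$ to $b_i$ and its own current block to $r$. Node $p$ collects the sum $\sigma$ of the current blocks of the inner nodes and sends $\sigma_i$ to $s_i$. Node $s_i$ forwards this piece to $b_i$, to $u$, and to each $d_j$ with $i\in J_j$. Node $u$ sends $\phi(\sigma)$ through $u'$ to every $d_i$, which decodes $\sigma_i$. Node $b_i$ sends $\sigma_i+\xi_i$ through $b_i'$ to $r$ and $d_i$. Thus $r$ obtains the current sum, and $d_i$ obtains $\xi_i$. Finally, $d_i$ sends $\xi_i$ to $w$, which distributes $\xi$ to the inner nodes.

Lemma~\ref{lem:pipe}, with $\tau=\max\{m,m'/\ell\}$, gives the rate $n\min\{1,\ell m/m'\}$. This rate can be made arbitrarily close to $n$ if $\beta\le\ell$. The scheme is linear when the index code is linear.
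\end{proof}

Necessity is proved in Appendix~\ref{app:necessity}. To apply the theorem, we use a known separation in index coding.

\begin{lemma}\label{lem:separation}
For every finite field $\F$ there are an index-coding instance and an integer $1\le\ell\le n$ with $\beta\le\ell<\blin$.
\end{lemma}

Separations of this kind are due to Lubetzky and Stav~\cite{ls}, who built on Alon's construction~\cite{alon}; see~\cite{bkl,bukhcox} for vector linear codes. Appendix~\ref{app:separation} gives the short argument in the form that we need. Theorem~\ref{thm:index} and Lemma~\ref{lem:separation} yield the following.

\begin{corollary}\label{cor:nonlinear}
For every finite field there is a network on which $\Clin<C$.
\end{corollary}

\section{Concluding Remarks}\label{sec:conclusion}
Reduce--multicast attains the All-Reduce capacity of every ring, whatever its link capacities. On general networks, each of the inequalities $\Crm\le\Clin\le C$ can be strict. Moreover, a method for determining $C$ on all networks would decide whether an arbitrary index-coding instance satisfies $\beta\le\ell$.

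We have not determined the largest possible coding gain. By Theorem~\ref{thm:gain} and \eqref{eq:chain}, the supremum of $C/\Crm$ over all networks lies between $\sqrt2$ and $2$. It also remains open to find the exact completion time for fixed $K$, in the manner of \eqref{eq:cty}, on rings with unequal capacities.

\appendices
\section{Proof of Necessity in Theorem~\ref{thm:index}}\label{app:necessity}
Consider a feasible $(K,T)$ code, and put $\eta=nT-K\ge0$. Let $\mathbf x_p$ and $\mathbf x_r$ be independent and uniform, and set all other inputs to zero. Let $A_i$, $B_i$, $W_i$, $L$, and $V$ be the sequences sent on $p\to s_i$, $b_i\to b_i'$, $d_i\to w$, $u\to u'$, and $r\to r'$, respectively. Write $A=(A_1,\ldots,A_n)$, define $B$ and $W$ likewise, and put $\Omega=(W,V)$. Everything sent by $w$ is a function of the past of $W$, and everything sent by $r'$ is a function of the past of $V$.

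\subsection{The Sequences $A_i$ Are Almost Uniform}
Nodes $w$ and $r'$ output $\mathbf z$, so each of $W$ and $V$ determines $\mathbf z$. Hence $H(W)\ge K$ and
\[
H(\Omega)\le H(W)+H(V)-K\le K+2\eta .
\]
Node $b_i'$ receives only from $b_i$ and $w$. Thus $(B,\Omega)$ determines all symbols sent or received by $r$. By \eqref{eq:recover} with $\delta=0$ and $\cU=\{r\}$, these symbols determine $\mathbf x_r$ for every choice of inputs. Then $\mathbf x_p=\mathbf z-\mathbf x_r$ is determined as well. So $H(B,\Omega)=2K$, and
\[
H(B\mid\Omega)\ge K-2\eta=nT-3\eta .
\]
In particular, $H(B_i\mid\Omega)\ge T-3\eta$ for each $i$.

Node $b_i$ receives only from $s_i$, $r'$, and $w$, and node $s_i$ receives only from $p$ and $w$. Hence $B_i$ is a function of $(A_i,\Omega)$. Therefore
\begin{equation}\label{eq:A}
H(A\mid\Omega)\ge nT-3\eta,\qquad
H(A_i\mid B_i,\Omega)=H(A_i\mid\Omega)-H(B_i\mid\Omega)\le3\eta .
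\end{equation}
The first inequality gives $I(A;W)\le3\eta$, and so
\begin{equation}\label{eq:W}
H(W\mid A)\ge K-3\eta=nT-4\eta .
\end{equation}

\subsection{Each Receiver Almost Decodes}
Let $D_i=(L,A_{J_i})$. A superscript $t$ denotes the symbols of time unit $t$, and a superscript $<t$ denotes those of earlier time units. Inspecting the edges that enter $d_i$, $b_i'$, $u'$, $u$, and the nodes $s_j$ shows that
\begin{enumerate}
\item[(a)] $W_i^t$ is a function of $(B_i,D_i^{<t},W^{<t})$;
\item[(b)] $D_i^{<t}$ is a function of $(A,W^{<t})$.
\end{enumerate}
Define $\theta_i=\sum_tH(W_i^t\mid A,W^{<t})$. Each $\theta_i$ is at most $T$, and $\sum_i\theta_i\ge H(W\mid A)$. By \eqref{eq:W}, $\theta_i\ge T-4\eta$. Using the chain rule, then (a), and then (b), we obtain
\begin{align*}
I(B_i;W,D_i)&=\sum_tI(B_i;W^t,D_i^t\mid W^{<t},D_i^{<t})\\
&\ge\sum_tH(W_i^t\mid W^{<t},D_i^{<t})\ \ge\ \theta_i\ \ge\ T-4\eta .
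\end{align*}
Hence $H(B_i\mid W,D_i)\le4\eta$. Together with \eqref{eq:A}, this gives $H(A_i\mid D_i,\Omega)\le7\eta$. Put $\Theta=(\Omega,L)$. Since $H(L)\le\ell T$, we conclude that
\begin{equation}\label{eq:gamma}
H(A\mid\Theta)-\sum_{i=1}^nH(A_i\mid A_{J_i},\Theta)\ge\gamma,
\qquad\text{where }\gamma=(n-\ell)T-(7n+3)\eta .
\end{equation}

\subsection{Extraction of an Index Code}
Call a set $\mathcal I\subseteq(\F^T)^n$ \emph{decodable} if, for every $i$, any two of its elements that agree on $J_i$ also agree at $i$. Translates of a decodable set are decodable.

Fix a value of $\Theta$ such that, under the conditional distribution $P$ of $A$, we have $H(A)-\sum_iH(A_i\mid A_{J_i})\ge\gamma$. Such a value exists by \eqref{eq:gamma}. For each $i$ and each possible value $\omega$ of $A_{J_i}$, independently draw $f_i(\omega)$ from the distribution of $A_i$ given $A_{J_i}=\omega$. The set of all $\alpha$ in the support of $P$ with $\alpha_i=f_i(\alpha_{J_i})$ for every $i$ is decodable. By Jensen's inequality, its expected size is
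\[
\sum_{\alpha:P(\alpha)>0}\ \prod_{i=1}^nP(\alpha_i\mid\alpha_{J_i})
=\mathbb E_P\left[\frac{\prod_iP(A_i\mid A_{J_i})}{P(A)}\right]\ge q^{\gamma}.
\]
So some decodable set $\mathcal I$ has at least $q^\gamma$ elements.

We now use the standard covering argument, as in~\cite{ahlsw}. A given point is missed by $\lceil q^{nT-\gamma}(nT\ln q+1)\rceil$ independent uniform translates of $\mathcal I$ with probability less than $q^{-nT}$. Hence some family of this many translates covers $(\F^T)^n$. Sending the number of a translate that contains the message tuple is an index code with
\[
m=T,\qquad m'\le\ell T+(7n+3)\eta+O(\log T).
\]
If $C=n$, there are feasible codes with $\eta/T\to0$, and by repetition we may take $T\to\infty$. It follows that $\beta\le\ell$.

Suppose finally that the code is linear. Given $\Theta=0$, the tuple $A$ is uniform on a subspace $\mathcal A$ of dimension $H(A\mid\Theta)$. The subspace $\mathcal A_i=\{\alpha_i:\alpha\in\mathcal A,\ \alpha_{J_i}=0\}$ has dimension $H(A_i\mid A_{J_i},\Theta)$. Let $\pi_i$ be a linear projection of $\F^T$ onto $\mathcal A_i$, and put
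\[
\mathcal I=\{\alpha\in\mathcal A:\pi_i(\alpha_i)=0\text{ for all }i\}.
\]
By \eqref{eq:gamma}, $\dim\mathcal I\ge\gamma$. If $\alpha\in\mathcal I$ and $\alpha_{J_i}=0$, then $\alpha_i=\pi_i(\alpha_i)=0$. Thus $\mathcal I$ is decodable, and the quotient map by $\mathcal I$ is a linear index code with $m=T$ and $m'\le\ell T+(7n+3)\eta$. Hence $\Clin=n$ implies $\blin\le\ell$.

\section{Proof of Lemma~\ref{lem:separation}}\label{app:separation}
Let $\mu$ be the characteristic of $\F$, and let $\nu$ be another prime. Index the messages by the subsets of $\{1,\ldots,M\}$ of size $\mu\nu-1$, so that $n=\binom{M}{\mu\nu-1}$. For $\pi\in\{\mu,\nu\}$, define an $n\times n$ matrix over $\F_\pi$ by
\[
\mathbf Q_\pi[S,S']=1-(|S\cap S'|+1)^{\pi-1}.
\]
This entry is $1$ if $\pi$ divides $|S\cap S'|+1$, and $0$ otherwise. Both matrices have unit diagonal. They have no common nonzero position off the diagonal, because there $1\le|S\cap S'|+1<\mu\nu$. Each row of $\mathbf Q_\pi$ is a polynomial of degree at most $\pi-1$ in the indicator vector of $S'$, so $\operatorname{rank}\mathbf Q_\pi\le(M+1)^{\pi-1}$.

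Let receiver $S$ know the messages $S'\ne S$ with $\mathbf Q_\nu[S,S']=1$, and put $\ell=(M+1)^{\nu-1}$. For a message vector $\alpha\in\F_\nu^n$, the vector $\mathbf Q_\nu\alpha$ lets every receiver decode and is specified by $\ell$ symbols of $\F_\nu$. Long strings can be converted between the alphabets $\F$ and $\F_\nu$ with vanishing relative overhead. Hence $\beta\le\ell$.

Now take an $\F$-linear index code with parameters $m,m'$. For each receiver, some linear function of the codeword equals its message plus a linear function of its side information. Stacking these functions gives an $nm\times nm$ matrix of rank at most $m'$. Its diagonal $m\times m$ blocks are identity matrices, and its block $(S,S')$ vanishes whenever $\mathbf Q_\nu[S,S']=0$. Multiply it entrywise by the matrix obtained from $\mathbf Q_\mu$ by replacing each entry with a constant $m\times m$ block. The product is the identity matrix. Rank is submultiplicative under entrywise products, so $nm\le m'(M+1)^{\mu-1}$. Since $\mu\nu-1>\mu+\nu-2$, for large $M$ we obtain
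\[
\blin\ge\frac{n}{(M+1)^{\mu-1}}>\ell .
\]
In particular $\ell\le n$, and the lemma follows.

\begin{thebibliography}{99}
\bibitem{py} P.~Patarasuk and X.~Yuan, ``Bandwidth optimal all-reduce algorithms for clusters of workstations,'' \emph{J. Parallel Distrib. Comput.}, vol.~69, no.~2, pp.~117--124, 2009.
\bibitem{cty} Y.~Chen, Z.~Tu, and S.~Yang, ``Linear network coding for sum All-Reduce over ring networks,'' arXiv preprint, Nov. 2026.
\bibitem{zs} Y.~Zhou and H.~Sun, ``On the computation rate of All-Reduce,'' arXiv:2602.22482, 2026.
\bibitem{sun} H.~Sun, ``The capacity of interactive secure summation,'' arXiv:2610.29954, 2026.
\bibitem{bc} N.~Ballan and R.~Cohen, ``DualColl: Throughput-optimal bandwidth-bound collective communications via fractional tree packing,'' arXiv:2610.15704, 2026.
\bibitem{ed73} J.~Edmonds, ``Edge-disjoint branchings,'' in \emph{Combinatorial Algorithms}, R.~Rustin, Ed. New York: Algorithmics Press, 1973, pp.~91--96.
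\bibitem{acly} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp.~1204--1216, 2000.
\bibitem{ck} B.~Chor and E.~Kushilevitz, ``A communication-privacy tradeoff for modular addition,'' \emph{Inf. Process. Lett.}, vol.~45, no.~4, pp.~205--210, 1993.
\bibitem{ed70} J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. New York: Gordon and Breach, 1970, pp.~69--87.
\bibitem{schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Berlin: Springer, 2003.
\bibitem{bbjk} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1479--1494, 2011.
\bibitem{katw} S.~Kamath, V.~Anantharam, D.~Tse, and C.-C. Wang, ``The two-unicast problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, 2018.
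\bibitem{fc} M.~Fahim and V.~R. Cadambe, ``Linear network coding for two-unicast-$Z$ networks: A commutative algebraic perspective and fundamental limits,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{ls} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, pp.~3544--3551, 2009.
\bibitem{alon} N.~Alon, ``The Shannon capacity of a union,'' \emph{Combinatorica}, vol.~18, no.~3, pp.~301--310, 1998.
\bibitem{bkl} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.
\bibitem{bukhcox} B.~Bukh and C.~Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019.
\bibitem{ahlsw} N.~Alon, A.~Hassidim, E.~Lubetzky, U.~Stav, and A.~Weinstein, ``Broadcasting with side information,'' in \emph{Proc. IEEE FOCS}, 2008.
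\end{thebibliography}

\end{document}
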